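\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\qedsymbol}{$\bigstar$}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fV}{\mathfrak V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
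\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Completion Flows in Ultrapowers]{Completion Flows in Ultrapowers of Homogeneous Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal completion flow was introduced by Zucker as the counterpart, for big Ramsey degrees, of the universal minimal flow. He asked whether every topological group has one. We show that it may fail to exist, even for an extremely amenable oligomorphic group. Our example is the automorphism group of the Fra\"iss\'e limit of a Ramsey class in a finite signature. It has continuum many metrizable completion flows, no two of which are factors of a common completion flow. For the proof, we use saturation to represent each point of these flows by a copy of the structure in an ultrapower, and then study internal colorings of that copy.
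\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the correspondence between partition properties of a homogeneous structure and the dynamics of its automorphism group. For partitions with finite targets, the correspondence is due to Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, following Pestov's theorem that $\Aut(\QQ,<)$ is extremely amenable \cite{Pestov}. Its central object is the universal minimal flow, which exists for every topological group. Our concern is whether partitions with \emph{infinite} targets have such an object as well.

The model for these partitions is Devlin's theorem \cite{Devlin}. For each $n$, the $n$-element subsets of $\QQ$ fall into finitely many types. Every type appears in every copy of $\QQ$, and every finite coloring depends only on the type after passing to a suitable copy. The number of types is called the \emph{big Ramsey degree}. All the types, for all $n$, can be read off a single expansion of $\QQ$. Zucker \cite{Zucker} called an expansion with this property a \emph{big Ramsey structure}, and identified the dynamical notion behind it.

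Let $G$ be a Hausdorff topological group. A \emph{flow} is a compact Hausdorff space with a continuous right action of $G$, and a \emph{factor} of a flow is its image under a continuous equivariant map. The action extends continuously to the left completion $\widehat G$, which is a monoid. For the automorphism group of a Fra\"iss\'e limit, $\widehat G$ is the monoid of self-embeddings.

\begin{definition}[\cite{Zucker}]
A point $x$ of a flow $X$ is a \textbf{completion point} if the orbit of $x\eta$ is dense in $X$ for every $\eta\in\widehat G$. A \textbf{completion flow} is a flow with a completion point. It is \textbf{universal} if every completion flow is a factor of it.
\end{definition}

Zucker proved that if a Fra\"iss\'e limit has a big Ramsey structure, then its automorphism group has a unique universal completion flow \cite[Theorem 1.6]{Zucker}. In the paragraph following that theorem he poses, as a fundamental open question, whether the same conclusion holds for all topological groups. Existence is clear when $\widehat G=G$, since then the greatest ambit is universal. Big Ramsey structures have since been found for finitely constrained binary free amalgamation classes \cite{BCD}, for generic relational structures with finitely many symbols of each arity \cite{Hu}, and in many other cases surveyed in \cite{HZ}. To our knowledge, no group without a universal completion flow has been exhibited.

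Our \textbf{main theorem}, Theorem \ref{main}, settles the existence question in the negative. We construct a countable $\omega$-categorical ultrahomogeneous structure $\fM$ in a finite signature whose automorphism group is extremely amenable and has $2^{\aleph_0}$ metrizable completion flows that are pairwise \emph{incompatible}. Here two flows are called incompatible if no completion flow has both as factors.

The source of incompatibility can be seen in a much simpler group.

\begin{example}\label{toy}
The left completion of $\ZZ\times S_\infty$ consists of the pairs formed by a translation of $\ZZ$ and an injection of $\omega$. Let $X$ be the orbit closure of $\{0\}$ among the subsets of $\ZZ$. Let $X'$ be the orbit closure, among the subsets of $\ZZ\times\omega$, of a sequence $r:\ZZ\to\omega$ that contains every finite word. Both $\{0\}$ and $r$ are completion points. Any completion point of $X$ is a singleton $\{m\}$, and any completion point of $X'$ is a nonempty partial function $r'$. Suppose $r'(n)=a$. Then the pair $(\{m\},r')$ displays a value at offset $n-m$ from the marked point. After applying an injection that misses $a$, this no longer happens anywhere in the orbit closure. Hence $X$ and $X'$ are incompatible.
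\end{example}

This example depends on the infinite discrete quotient $\ZZ$. An oligomorphic group has no such quotient, and an extremely amenable group has no nontrivial discrete quotient at all. So the example says nothing about the groups for which the theory was designed. Our task is to make an infinite discrete group appear in the completion flows of $\Aut(\fM)$, although it is invisible in $\fM$ itself.

One step of our proof also appears in the work of Barto\v{s}ov\'a, D\v{z}amonja, Patel and Scow \cite{BDPS}. To prove their transfer theorem, they add a coloring to the signature, pass to an ultraproduct, and realize the diagram of an infinite structure by saturation. This gives a copy on which the \emph{internal} coloring behaves as prescribed. We use the same step to represent an arbitrary point of a flow by a copy of $\fM$ in an ultrapower. The copy carries internal functions, with values in ultrapowers of $\omega$ and of a free group, which the point itself does not record. We then prove that a copy representing a completion point has a subcopy on which the group-valued function is standard up to translation. This part is similar to \cite[Section 6]{BDPS}, where a tree with uncontrolled heights is pruned until it resembles a fixed skew tree.

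The structure $\fM$ is built from the two-branching pseudotree, studied in \cite{CDW} and \cite{CEW}. The idea of cutting the pseudotree into enumerated rays and comparing how two paths interleave is taken from Chodounsk\'y, Eskew and Weinert \cite{CEW}. They count the alternations to show that antichains have infinite big Ramsey degree. We use three paths, and evaluate the interleaving in a free group.

Section \ref{prelim} fixes notation and relates flows to ultrapowers. Section \ref{structure} defines $\fM$ and the functions on it. The pruning argument occupies Section \ref{subcopies}, and Section \ref{flows} proves the main theorem. Section \ref{open} lists some questions. The homogeneity and the Ramsey property of our tree are known in substance, and we verify them in the form we need in an appendix, Section \ref{appendix}.

\section{Preliminaries}\label{prelim}

Structures are denoted by fraktur letters and their underlying sets by the corresponding roman letters. In this section $\fM$ is any countable, locally finite, ultrahomogeneous structure in a countable signature, and $G:=\Aut(\fM)$ has the topology of pointwise convergence. Thus $\widehat G$ is the monoid $\Emb(\fM)$ of self-embeddings, and $G$ is dense in it.

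\subsection{Expansions and flows}

The expansions of $\fM$ by a fixed countable set of relation symbols form a compact metrizable space in the product topology. For an expansion $x$ and $\eta\in\Emb(\fM)$, the expansion $x\eta$ is the pullback: a relation holds of $\ov b$ in $x\eta$ if it holds of $\eta\ov b$ in $x$. This makes the space a flow. We write $X(x)$ for the orbit closure of $x$.

\begin{observation}\label{basic}\leavevmode
\begin{enumerate}
\item If $z$ is a completion point of a flow, so is $z\eta$ for each $\eta\in\Emb(\fM)$.
\item A continuous equivariant map sends completion points to completion points of its image.
\item Suppose that $x$ has finitely many added relations and $y$ is a completion point of $X(x)$. Then every finite substructure of $x$ embeds into $y\eta$, for every $\eta\in\Emb(\fM)$.
\end{enumerate}
\end{observation}

\begin{proof}
Item (1) holds because $\Emb(\fM)$ is closed under composition. For (2), the map commutes with $\Emb(\fM)$ by continuity, and it sends dense orbits to orbits dense in the image. For (3), some $y\eta g$ with $g\in G$ agrees with $x$ on the given finite set.
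\end{proof}

\subsection{Ultrapowers and internal expansions}

Let $\fV$ be a many-sorted structure in a countable signature that has $\fM$ as one of its sorts. Let $\fV^*$ be its ultrapower by a nonprincipal ultrafilter on $\omega$, and let $\fM^*$ be the sort corresponding to $\fM$. We regard $\fV$ as an elementary substructure of $\fV^*$, by \L o\'s's Theorem, and use the same letter for a function of $\fV$ and for its extension. The structure $\fV^*$ is $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK}. Consequently it realizes every finitely satisfiable set of formulas without parameters in countably many variables; see the appendix of \cite{BDPS}.

Suppose that $x$ expands $\fM$ by relations definable in $\fV$. The same definitions give an \textbf{internal expansion} $x^*$ of $\fM^*$. For an embedding $e:\fM\to\fM^*$, we write $x^*e$ for the pullback of $x^*$ to $\fM$.

\begin{lemma}\label{transfer}
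Every $y\in X(x)$ equals $x^*e$ for some embedding $e:\fM\to\fM^*$.
\end{lemma}

\begin{proof}
Take a variable for each element of $M$, and consider the set of all literals true in $y$. Translate the added relations by their definitions in $\fV$. Any finitely many of these literals are true in $xg$ for some $g\in G$, and are therefore satisfied in $\fV$ by the assignment $g$. So the whole set is realized in $\fV^*$, and a realization is an embedding $e$ with $x^*e=y$.
\end{proof}

\section{Trees, times and words}\label{structure}

\subsection{The ordered pseudotree}

By an \textbf{ordered binary tree} we mean a meet-semilattice in which the predecessors of each point form a chain, together with a partition of the strict order into two relations $<_0$ and $<_1$. When $p<_jb$ we say that $b$ is on \textbf{side} $j$ of $p$. We require that two points $b,b'>p$ be on the same side of $p$ exactly when $b\wedge b'>p$. The signature is $\{\wedge,<_0,<_1\}$.

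Let $T$ be the set of nonempty finite sequences of rationals. For $\sigma\in\QQ^{<\omega}$, the set
\[
L_\sigma:=\{\sigma\cat q:q\in\QQ\}
\]
is called a \textbf{ray}, and $L_\emptyset$ is the \textbf{root ray}. For $p=\sigma\cat q$, put $p\le b$ if $b$ extends or equals $\sigma\cat q'$ for some $q'\ge q$. The points strictly above $p$ fall into two sets. One is the \textbf{branch} $B(p)$, consisting of the proper extensions of the sequence $p$. The other consists of the points $p'>p$ of $L_\sigma$ together with their branches.

Split $\QQ$ into two dense sets $Q_0$ and $Q_1$, and let $\eps(\sigma\cat q):=j$ for $q\in Q_j$. Declare $B(p)$ to be side $\eps(p)$ of $p$, and the other set to be side $1-\eps(p)$. This defines an ordered binary tree $\fT$. Its rays are convex, and $b\mapsto v\cat b$ embeds $\fT$ above any given point $v$.

\begin{proposition}\label{ramsey}
The structure $\fT$ is ultrahomogeneous. Its age is the class of finite ordered binary trees, and $\Aut(\fT)$ is extremely amenable.
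\end{proposition}

The proof is in Section \ref{appendix}.

\begin{definition}\label{defM}
Let $\fM$ be the disjoint union of three copies $\fT_0,\fT_1,\fT_2$ of $\fT$ and a copy $A$ of $(\QQ,<)$, each part named by a unary predicate. Put $b\wedge c:=b$ unless $b$ and $c$ lie in the same tree. A \textbf{tree point} is an element of some $T_i$. A \textbf{triple} is an element $\ov u=(u_0,u_1,u_2)$ of $T_0\times T_1\times T_2$.
\end{definition}

From now on $\fM$ is this structure. It is ultrahomogeneous in a finite signature, and $n$ points generate at most $2n$ points. Hence $\fM$ is $\omega$-categorical, and
\[
G=\Aut(\fT)^3\times\Aut(\QQ,<)
\]
is oligomorphic. It is extremely amenable, being a finite product of extremely amenable groups.

\subsubsection*{Building embeddings}

An \textbf{interval} is a set $I=\{p:u<p<v\}$, where $u<v$ are points of one tree. It lies \textbf{above} a point if all its elements do. Since $I$ contains the points just below $v$ on the ray of $v$, it has a subinterval contained in a ray.

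For $p\in I$, exactly one side of $p$ is disjoint from $I$. We denote its index by $j_I(p)$, and the set of points on that side by $C_I(p)$. These do not change if $I$ is replaced by a subinterval containing $p$. Both values of $j_I$ occur in every subinterval of $I$, by the density of $Q_0$ and $Q_1$.

\begin{observation}\label{scheme}
Let $\eta:T_i\to T_i$, and let $I_\sigma$ be an interval in $T_i$ for each $\sigma\in\QQ^{<\omega}$. Suppose that $\eta$ maps each $L_\sigma$ into $I_\sigma$ in a strictly increasing way, and that for $p\in L_\sigma$,
\[
j_{I_\sigma}(\eta p)=\eps(p)\quad\text{and}\quad I_p\subseteq C_{I_\sigma}(\eta p).
\]
Then $\eta$ is a self-embedding of $\fT_i$.
\end{observation}

\begin{proof}
Sides are upward closed, so induction on length shows that $\eta$ maps $B(p)$ into $C_{I_\sigma}(\eta p)$. If $p'>p$ lies on $L_\sigma$, then $\eta p'$ is on the other side of $\eta p$, and so is the image of $B(p')$. Thus $\eta$ preserves $<_0$ and $<_1$. Two incomparable points lie on opposite sides of their meet, so $\eta$ also preserves meets and incomparability. It is therefore an embedding.
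\end{proof}

\subsection{Times and words}

Enumerate the rays of all three trees bijectively by $\omega$. Do this so that the root ray of $\fT_i$ gets the number $i$, and each $L_p$ comes after the ray containing $p$. For a tree point $p$, let its \textbf{time} $t(p)$ be the number of the ray containing $p$, and let $s(p)$ be the number of $L_p$. The following are immediate.
\begin{enumerate}
\item[(T1)] The function $t$ is nondecreasing along the tree order, $s$ is injective, and $t(p)<s(p)$.
\item[(T2)] Suppose that $p<p^+$, that $t(p)=t(p^+)$, and that $b$ is on the side of $p$ opposite to $p^+$. Then $b\in B(p)$, and $t(b)\ge s(p)$.
\end{enumerate}

Let $\ov u$ be a triple. The three sets $\{t(b):b\le u_i\}$ are finite and pairwise disjoint. List their union in increasing order, and replace each number by the index of the set containing it. This gives the \textbf{word} $i_1i_2\dots i_m$ of $\ov u$. It begins with $012$. Its last letter, denoted $\ell(\ov u)$, is the index $i$ for which $t(u_i)$ is largest.

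Let $\FF$ be the free group on $\alpha,\beta$, and put
\[
g_{ii}=g_{01}=g_{12}=g_{20}=1,\qquad g_{02}=\alpha,\qquad g_{21}=\beta,\qquad g_{10}=\beta^{-2}\alpha^{-2}.
\]
The \textbf{value} of $\ov u$ is
\[
w(\ov u):=g_{i_1i_2}\,g_{i_2i_3}\cdots g_{i_{m-1}i_m}\in\FF.
\]
It has the following two properties.
\begin{enumerate}
\item[(T3)] The value $w(\ov u)$ depends only on $t(u_0),t(u_1),t(u_2)$.
\item[(T4)] Suppose that $s(u_i)>t(u_j)$ for both $j\ne i$, and that $\ov v$ is obtained from $\ov u$ by replacing $u_i$ with a point of $B(u_i)$. Then $w(\ov v)=w(\ov u)\,g_{\ell(\ov u)\,i}$.
\end{enumerate}
Indeed, the word depends only on the rays of the coordinates. In (T4), the word of $\ov v$ is that of $\ov u$ followed by a nonempty block of letters $i$.

\begin{observation}\label{allvalues}
Every $k\in\FF$ is the value of a triple $\ov u$ with $t(u_0)<t(u_1)<t(u_2)$.
\end{observation}

\begin{proof}
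Any letter $i$ can be appended to the word of a triple $\ov u$. To do so, choose $p$ on the ray of $u_i$ with $s(p)$ greater than the three times of $\ov u$, and replace $u_i$ by a point of $L_p$. Start from the root rays, where the word is $012$ and the value is $1$. When a word ends in $2$, appending $02$, $12$ or $102$ multiplies its value on the right by $\alpha$, $\beta$ or $\beta^{-1}\alpha^{-1}$, respectively. These three elements generate $\FF$ as a monoid, so we can reach the value $k$. Finally append $012$, which keeps the value and puts the times in increasing order.
\end{proof}

For a prime $d$, let $\Gamma_d:=\langle\alpha,\beta\mid\alpha^d,\beta^d\rangle$, an infinite group, and let $w_d(\ov u)$ be the image of $w(\ov u)$ in $\Gamma_d$. Fix a function $r_d:\Gamma_d\to A$ with the following property:
\begin{enumerate}
\item[(T5)] For every finite partial function $h$ from $\Gamma_d$ to $A$ there is $k\in\Gamma_d$ such that $r_d(k\gamma)=h(\gamma)$ for all $\gamma$ in the domain of $h$.
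\end{enumerate}
Such a function exists because there are countably many $h$, and their domains can be translated to be pairwise disjoint.

Let $\fV$ have the sorts $\fM$, $(\omega,<)$, $\FF$ and the groups $\Gamma_d$. Equip it with the quotient maps, the relation $b\in B(p)$, the constants $\alpha,\beta$, and the functions $t,s,w,r_d$. Properties (T1)--(T4) are first order, so they hold in $\fV^*$.

\begin{definition}
Let $\fN$ be the expansion of $\fM$ by the two binary relations
\[
t(b)\le t(c)\qquad\text{and}\qquad s(b)>t(c)
\]
on tree points.
\end{definition}

The structure $\fN$ does not name $w$, but it determines $w$ up to left translation, and it does so locally.

\begin{lemma}\label{rigid}
For any two triples $\ov b,\ov c$ there is a finite substructure $F$ of $\fM$ containing them, such that every embedding $f:\fN\res F\to\fN^*$ satisfies
\[
w(f\ov b)\,w(\ov b)^{-1}=w(f\ov c)\,w(\ov c)^{-1}.
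\]
\end{lemma}

\begin{proof}
Regard the six coordinates as sequences, and let $P$ be the set of their nonempty initial segments, each taken in its own tree. For $p\in P$ choose $p^+>p$ on the ray of $p$. Let $F$ be generated by all the points $p$ and $p^+$. We show that $w(f\ov v)w(\ov v)^{-1}$ is the same for all triples $\ov v$ from $P$, by induction on the largest time of $\ov v$.

Triples on the root rays all have the same times. Since $f$ preserves equality of times, so do their images. By (T3), the expression is constant on these triples.

For any other $\ov v$, let $i:=\ell(\ov v)$. Then $v_i\in L_p$ for some $p\in P$. Let $\ov u$ be obtained by replacing $v_i$ with $p$, so that the largest time of $\ov u$ is smaller. For $j\ne i$ we have $s(p)=t(v_i)>t(v_j)$, and hence $s(fp)>t(fv_j)$. Applying (T2) to $fp$, $fp^+$ and $fv_i$ gives $fv_i\in B(fp)$. Also $\ell(f\ov u)=\ell(\ov u)$. By (T4), with $g:=g_{\ell(\ov u)\,i}$,
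\[
w(\ov v)=w(\ov u)g\quad\text{and}\quad w(f\ov v)=w(f\ov u)g.
\]
So the expression is the same for $\ov v$ as for $\ov u$.
\end{proof}

It follows that for each embedding $f:\fN\to\fN^*$ there is $k\in\FF^*$ with $w(f\ov u)=k\,w(\ov u)$ for all triples $\ov u$. We call $k$ the \textbf{shift} of $f$. Self-embeddings of $\fN$ have shifts in $\FF$, and the shift of a composition is the product of the shifts.

\section{Standard subcopies in the ultrapower}\label{subcopies}

For an embedding $e:\fM\to\fM^*$, write $t_e:=t\circ e$ and $s_e:=s\circ e$. These take values in the linear order $\omega^*$, the ultrapower of $\omega$. Self-embeddings of $\fM$ are included as a special case.

An interval $I$ is \textbf{$e$-flat} if $t_e$ is constant on it, and we then write $t_e(I)$ for the constant. Applying (T2) to $e(p)$ and the image of a larger point of $I$, we get
\begin{equation}\label{above}
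t_e(b)\ge s_e(p)\quad\text{whenever $I$ is $e$-flat, $p\in I$ and $b\in C_I(p)$.}
\end{equation}
For $j\in\{0,1\}$, an $e$-flat interval $I$ is \textbf{$j$-slow} if there is a tree point $c$ such that $s_e(p)\le t_e(c)$ for all $p\in I$ with $j_I(p)=j$. We call $c$ a \textbf{bound} for $I$. By (T1), a bound satisfies $t_e(c)>t_e(I)$. An interval is \textbf{slow} if it is $0$-slow or $1$-slow.

\begin{definition}
The embedding $e$ is \textbf{regular} if the following hold.
\begin{enumerate}
\item[(R1)] For all tree points $v,c$ there is $b>v$ with $t_e(b)>t_e(c)$.
\item[(R2)] There is an $e$-flat interval above every tree point.
\item[(R3)] For each $i<3$ there is $v_i\in T_i$ with no slow interval above it.
\end{enumerate}
\end{definition}

\begin{observation}\label{realregular}
Every $\theta\in\Emb(\fM)$ is regular, and has no slow intervals at all.
\end{observation}

\begin{proof}
On any interval, $t_\theta$ is nondecreasing and bounded in $\omega$, so it is constant on a subinterval. This gives (R2). The function $s_\theta$ is an injection into $\omega$, so it is unbounded on every infinite set, and no interval is slow. For (R1), take a $\theta$-flat interval $I$ above $v$, a point $p\in I$ with $s_\theta(p)>t_\theta(c)$, and any $b\in C_I(p)$. Then apply \eqref{above}.
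\end{proof}

A general embedding into $\fM^*$ need not be regular. The next lemma shows that each failure of regularity lets us pass to a subcopy omitting some finite substructure of $\fN$.

\begin{lemma}\label{completionregular}
If $\fN^*e$ is a completion point of $X(\fN)$, then $e$ is regular.
\end{lemma}

\begin{proof}
By Observation \ref{basic}(3), every finite configuration that occurs in $\fN$ occurs in $\fN^*e\eta$, for every $\eta\in\Emb(\fM)$.

\emph{Proof of} (R1). Let $v\in T_i$, and first suppose that $c\in T_k$ with $k\ne i$. Let $\eta$ embed $\fT_i$ above $v$ and $\fT_k$ above $c$. In $\fN$, some point of $T_i$ has a greater time than some point of $T_k$. Hence there are $b\in T_i$ and $b'\in T_k$ with
\[
t_e(\eta b)>t_e(\eta b')\ge t_e(c),
\]
and $\eta b$ is as required. If $c\in T_i$, use the case just proved to find $c'$ in another tree with $t_e(c')>t_e(c)$, and then apply that case to $v$ and $c'$.

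\emph{Proof of} (R2). Let $\eta$ embed $\fT_i$ above the given point. In $\fN$ there are two comparable points of $T_i$ with the same time. So there are $b<b'$ in $T_i$ with $t_e(\eta b)=t_e(\eta b')$. The interval between $\eta b$ and $\eta b'$ is $e$-flat by (T1).

\emph{Proof of} (R3). Suppose that there is a slow interval above every point of $T_i$. Then there are $j$ and $v\in T_i$ such that a $j$-slow interval lies above every point $\ge v$. Indeed, either this holds for $j=0$ and every $v$, or some $v$ has no $0$-slow interval above it, and then it holds for $j=1$ and that $v$.

We construct $\eta$ and intervals $I_\sigma$ as in Observation \ref{scheme}, by recursion on the length of $\sigma$. Each $I_\sigma$ will be $j$-slow and above $v$, with a bound $c_\sigma$. Let $I_\emptyset$ be any such interval. Given $I_\sigma$, map $L_\sigma$ increasingly into $I_\sigma$ with $j_{I_\sigma}(\eta p)=\eps(p)$. This can be done one point at a time, since both values of $j_{I_\sigma}$ occur densely. For each $p\in L_\sigma$, use (R1) to find $b\in C_{I_\sigma}(\eta p)$ with $t_e(b)>t_e(c_\sigma)$, and let $I_p$ be a $j$-slow interval above $b$. Extend $\eta$ by the identity outside $T_i$. Every point of $B(p)$ lies on or above $L_p$, so
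\begin{equation}\label{late}
t_e(\eta b)>t_e(c_\sigma)>t_e(I_\sigma)\quad\text{for all $p\in L_\sigma$ and $b\in B(p)$.}
\end{equation}

Consider the configuration of four points $p,p',p'',b$ of $T_i$ given by these conditions:
\begin{itemize}
\item $p<p'<_{1-j}p''$, and $t(p)=t(p'')$;
\item $b$ is on the side of $p$ opposite to $p'$;
\item $s(p')>t(b)$.
\end{itemize}
It occurs in $\fN$. To see this, take $p$ on the root ray and $b\in L_p$. Then take $p'>p$ on the root ray with $\eps(p')=j$ and $s(p')>t(b)$, and any $p''>p'$ on the root ray.

Suppose that $p,p',p'',b$ form this configuration in $\fN^*e\eta$, and let $p\in L_\sigma$. A point above $p$ that is not on $L_\sigma$ belongs to $B(u)$ for some $u\in L_\sigma$. Since $t_e(\eta p'')=t_e(\eta p)=t_e(I_\sigma)$, it follows from \eqref{late} that $p''\in L_\sigma$. Hence $p'\in L_\sigma$, $\eps(p')=j$ and $b\in B(p)$. As $c_\sigma$ is a bound for $I_\sigma$, we obtain
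\[
s_e(\eta p')\le t_e(c_\sigma)<t_e(\eta b),
\]
contrary to the last condition. So the configuration does not occur in $\fN^*e\eta$, which is a contradiction.
\end{proof}

We now prune a regular copy to a standard one. We arrange that the pruning map itself preserves $\fN$, so that two copies can be treated one after the other.

\begin{proposition}\label{standard}
If $e$ is regular, then there is $\eta\in\Emb(\fN)$, equal to the identity on $A$, such that $e\eta$ embeds $\fN$ into $\fN^*$. When $e=\id$, the shift of $\eta$ can be any prescribed element of $\FF$.
\end{proposition}

\begin{proof}
Throughout the proof, $f$ ranges over the two regular embeddings $e$ and $\id$, and \emph{flat} means $f$-flat for both. Every interval has a subinterval inside a ray. So by (R1) and (R2), above any tree point there is a flat interval $I$ for which both numbers $t_f(I)$ exceed $t_f(c)$, where $c$ is any given tree point.

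For each $n$ we choose a flat interval $I_n$, which will receive the ray numbered $n$. For $i<3$ choose $I_i$ above the point $v_i$ of (R3), with
\[
t_f(I_0)<t_f(I_1)<t_f(I_2).
\]
All later intervals in $T_i$ will lie above $v_i$ as well.

Let $n\ge3$. The ray numbered $n$ is $L_p$ for the unique tree point $p$ with $s(p)=n$. Put $m:=t(p)$, so that $m<n$. At this stage we define $\eta p\in I_m$. Only finitely many points on the ray of $p$ have received images so far. Hence the part of $I_m$ where $\eta p$ may be placed, keeping $\eta$ strictly increasing on this ray, contains infinitely many disjoint intervals. None of them is slow for $e$. So each contains a point $u$ with $j_{I_m}(u)=\eps(p)$ and $s_e(u)>t_e(I_{n-1})$. Since $s$ is injective, one of these points also satisfies $s(u)>t_{\id}(I_{n-1})$. Let $\eta p$ be such a point, and let $I_n$ be a flat interval inside $C_{I_m}(\eta p)$. By \eqref{above},
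\begin{equation}\label{sandwich}
t_f(I_{n-1})<s_f(\eta p)\le t_f(I_n),\qquad\text{where } n=s(p).
\end{equation}

This defines $\eta$ on all tree points. Let it be the identity on $A$. By Observation \ref{scheme}, $\eta\in\Emb(\fM)$. For each tree point $c$ we have $t_f(\eta c)=t_f(I_{t(c)})$, and $t_f(I_n)$ is strictly increasing in $n$. Together with \eqref{sandwich}, this gives
\[
t_f(\eta b)\le t_f(\eta c)\iff t(b)\le t(c),\qquad
s_f(\eta b)>t_f(\eta c)\iff s(b)>t(c).
\]
Thus $f\eta$ embeds $\fN$ into $\fN^*$ for both choices of $f$.

Finally, let $e=\id$ and $k\in\FF$. There are no slow intervals, so the points $v_i$ impose no restriction. Take $\ov u$ with value $k$ as in Observation \ref{allvalues}, and start the construction with $I_i$ inside the ray of $u_i$. A triple on the root rays has value $1$, and by (T3) its image has value $k$. So the shift of $\eta$ is $k$.
\end{proof}

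\begin{corollary}\label{shifts}
For all $\theta\in\Emb(\fM)$ and $k\in\FF$ there is $\eta\in\Emb(\fM)$, equal to the identity on $A$, such that $\theta\eta$ is a self-embedding of $\fN$ with shift $k$.
\end{corollary}

\begin{proof}
By Observation \ref{realregular} and Proposition \ref{standard}, there is $\eta_1$ fixing $A$ pointwise with $\theta\eta_1\in\Emb(\fN)$. Let $k_1$ be the shift of $\theta\eta_1$. By the same proposition there is $\eta_2\in\Emb(\fN)$ fixing $A$ pointwise, with shift $k_1^{-1}k$. Put $\eta:=\eta_1\eta_2$.
\end{proof}

\section{Incompatible completion flows}\label{flows}

We can now reproduce Example \ref{toy} over $\fN$, with $\Gamma_d$ in place of $\ZZ$. For a prime $d$, define relations on $M$ by
\[
W_d:=\{\ov u:w_d(\ov u)=1\},\qquad
R_d:=\{(\ov u,a):r_d(w_d(\ov u))=a\},
\]
where $\ov u$ ranges over triples and $a$ over $A$. Both relations are nonempty. For disjoint sets of primes $\Sigma$ and $\Pi$, put
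\[
x_{\Sigma,\Pi}:=\bigl(\fN,\,(W_d)_{d\in\Sigma},\,(R_d)_{d\in\Pi}\bigr).
\]

\begin{proposition}\label{iscompletion}
The expansion $x_{\Sigma,\Pi}$ is a completion point of $X(x_{\Sigma,\Pi})$.
\end{proposition}

\begin{proof}
Write $x:=x_{\Sigma,\Pi}$ and fix $\theta\in\Emb(\fM)$. We must show that $x\in X(x\theta)$. Let $F\subseteq M$ and $D\subseteq\Sigma\cup\Pi$ be finite. Since $x\theta\eta\in X(x\theta)$ for all $\eta\in\Emb(\fM)$, it is enough to find $\eta$ such that $x\theta\eta$ and $x$ agree on $F$ in the relations of $\fN$ and in those indexed by $D$.

For $d\in D\cap\Sigma$ let $k_d:=1\in\Gamma_d$. For $d\in D\cap\Pi$, use (T5) to choose $k_d\in\Gamma_d$ with
\[
r_d(k_d\,w_d(\ov u))=\theta\bigl(r_d(w_d(\ov u))\bigr)\quad\text{for all triples $\ov u$ from $F$.}
\]
The map $\FF\to\prod_{d\in D}\Gamma_d$ is onto. Indeed, let $n$ be congruent to $1$ modulo $d$ and to $0$ modulo the other primes in $D$. Then $\alpha^n$ and $\beta^n$ map to the generators of $\Gamma_d$, and to the identity in the other factors. So we can choose $k\in\FF$ that maps to $k_d$ for every $d\in D$.

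Take $\eta$ from Corollary \ref{shifts} for $\theta$ and $k$. Then $\theta\eta\in\Emb(\fN)$, and $w_d(\theta\eta\ov u)=k_d\,w_d(\ov u)$ for $d\in D$. For $d\in D\cap\Sigma$, this shows that $\theta\eta\ov u\in W_d$ exactly when $\ov u\in W_d$. For $d\in D\cap\Pi$ and $\ov u,a$ from $F$, we have $\theta\eta a=\theta a$, and so
\[
(\theta\eta\ov u,\theta\eta a)\in R_d
\iff\theta\bigl(r_d(w_d(\ov u))\bigr)=\theta a
\iff(\ov u,a)\in R_d.\qedhere
\]
\end{proof}

A factor map need not send a completion point to the particular completion point that we used to define the target flow. The next proof must therefore deal with arbitrary completion points, and this is where the ultrapower is needed.

\begin{proposition}\label{incompatible}
For every prime $d$, the flows $X(\fN,W_d)$ and $X(\fN,R_d)$ are incompatible.
\end{proposition}

\begin{proof}
Write $x_1:=(\fN,W_d)$ and $x_2:=(\fN,R_d)$. Suppose that a flow $Z$ with a completion point $z$ has factor maps $\pi_n:Z\to X(x_n)$, for $n=1,2$. By Lemma \ref{transfer} there are embeddings $e_n:\fM\to\fM^*$ with $\pi_n(z)=x_n^*e_n$. For every $\eta\in\Emb(\fM)$ we then have $\pi_n(z\eta)=x_n^*e_n\eta$. Forgetting the last relation maps $X(x_n)$ onto $X(\fN)$. By Observation \ref{basic}, each $\fN^*e_n\eta$ is a completion point of $X(\fN)$. So each $e_n\eta$ is regular, by Lemma \ref{completionregular}.

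Apply Proposition \ref{standard} to $e_1$, obtaining $\eta_1$, and then to $e_2\eta_1$, obtaining $\eta_2$. Since $\eta_2\in\Emb(\fN)$, both $e_1\eta_1\eta_2$ and $e_2\eta_1\eta_2$ embed $\fN$ into $\fN^*$. After replacing $z$ by $z\eta_1\eta_2$, we may assume that $e_1$ and $e_2$ already do so. Let $\lambda_1,\lambda_2\in\Gamma_d^*$ be the images of their shifts. Then $\pi_1(z)=(\fN,W')$ and $\pi_2(z)=(\fN,R')$, where
\begin{align}
\ov u\in W'&\iff\lambda_1w_d(\ov u)=1,\label{Wprime}\\
(\ov u,a)\in R'&\iff r_d(\lambda_2w_d(\ov u))=e_2(a).\label{Rprime}
\end{align}
Both relations are nonempty, because $x_n$ lies in the orbit closure of $\pi_n(z)$. Fix $\ov c\in W'$ and $(\ov b,a)\in R'$, and let $F$ be given by Lemma \ref{rigid} for $\ov b$ and $\ov c$.

Let $\zeta\in\Emb(\fM)$ be the identity on the trees, and an order embedding of $A$ into $A\setminus\{a\}$. By Observation \ref{basic}(2), the pair $(\pi_1(z),\pi_2(z))$ is a completion point of its orbit closure. So there is $h\in G$ such that, for $g:=\zeta h$, the expansions $(\fN,W',R')g$ and $(\fN,W',R')$ agree on $F\cup\{a\}$. Thus $g$ embeds $\fN\res F$ into $\fN$, and
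\[
g\ov c\in W',\qquad(g\ov b,ga)\in R'.
\]
By \eqref{Wprime} we have $w_d(g\ov c)=w_d(\ov c)$. Lemma \ref{rigid} now gives $w_d(g\ov b)=w_d(\ov b)$. By \eqref{Rprime}, $e_2(ga)=e_2(a)$, and hence $ga=a$. But $a$ is not in the range of $\zeta$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\fM$ be the structure of Definition \ref{defM}. The group $G=\Aut(\fM)$ is oligomorphic and extremely amenable, and it has $2^{\aleph_0}$ pairwise incompatible metrizable completion flows. In particular, $G$ has no universal completion flow.
\end{theorem}

\begin{proof}
The first two properties were noted after Definition \ref{defM}. For a set of primes $\Sigma$ with complement $\Pi$, let $X_\Sigma:=X(x_{\Sigma,\Pi})$. This is a metrizable completion flow by Proposition \ref{iscompletion}. Suppose that $\Sigma\ne\Sigma'$, say $d\in\Sigma\setminus\Sigma'$. Forgetting relations maps $X_\Sigma$ onto $X(\fN,W_d)$, and $X_{\Sigma'}$ onto $X(\fN,R_d)$. By Proposition \ref{incompatible}, no completion flow has both $X_\Sigma$ and $X_{\Sigma'}$ as factors.
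\end{proof}

Neither allowing several flows nor restricting to finite signatures restores universality.

\begin{corollary}\leavevmode
\begin{enumerate}
\item If $\mathscr Z$ is a family of completion flows of $G$, and every metrizable completion flow is a factor of a member of $\mathscr Z$, then $|\mathscr Z|\ge2^{\aleph_0}$.
\item There are two expansions of $\fM$, each by three relations, whose orbit closures are incompatible completion flows.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), each member of $\mathscr Z$ has at most one $X_\Sigma$ as a factor. For (2), apply Propositions \ref{iscompletion} and \ref{incompatible} to $(\fN,W_2)$ and $(\fN,R_2)$.
\end{proof}

\section{Open problems and further directions}\label{open}

Our argument uses the fact that a self-embedding of $\fM$ can discard a point of $A$ while leaving the trees fixed. It does not apply directly to the familiar structures with infinite big Ramsey degrees.

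\begin{question}
Does $\Aut(\fT)$ have a universal completion flow? Does the automorphism group of the countable atomless Boolean algebra?
\end{question}

The meet operation of $\fM$ is essentially ternary, whereas most of the known big Ramsey structures expand binary structures.

\begin{question}
Is there an ultrahomogeneous structure in a finite binary relational signature whose automorphism group has no universal completion flow?
\end{question}

One may also ask for a substitute for universality. Call a completion flow $Z$ \emph{maximal} if every completion flow that has $Z$ as a factor is itself a factor of $Z$.

\begin{question}
Is every completion flow of a Polish group a factor of a maximal one?
\end{question}

\section{Appendix: Homogeneity and the Ramsey property}\label{appendix}

Here we prove Proposition \ref{ramsey}. Ramsey theorems for trees with labeled sides appear in \cite{Kwiatkowska}. We derive the case we need from Milliken's theorem \cite{Milliken}, in the following form; see \cite[Chapter 6]{Todorcevic}.

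Two finite meet-closed subsets of $2^{<\omega}$ have the same \emph{embedding type} if some meet-preserving bijection between them preserves the comparison of lengths and the digits $u(|v|)$, for $|v|<|u|$.

\begin{theorem}[Milliken]\label{milliken}
For every finite coloring of the sets of a given embedding type, there is an injection $\varphi:2^{<\omega}\to2^{<\omega}$ preserving meets, comparison of lengths and the digits $u(|v|)$, such that all sets of that type in the range of $\varphi$ have the same color.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{ramsey}]
Let $\cA$ be a proper nonempty substructure of a finite ordered binary tree $\cB$. Take a point $b$ of $\cB$ outside $\cA$, and let $m$ be the largest of the points $b\wedge a$ with $a$ in $\cA$. If $m$ is not in $\cA$, then adding $m$ gives a substructure, in which $m$ is inserted on an edge of $\cA$ or below its root. If $m$ is in $\cA$, then adding $b$ gives a substructure, in which $b$ is a new leaf on a previously empty side of $m$.

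Both kinds of one-point extension can be realized over any copy of $\cA$ in $\fT$. For the first kind, use the points just below a given point on its ray, among which both values of $\eps$ occur. For the second, use the fact that both sides of every point of $\fT$ are nonempty. By induction, every embedding of $\cA$ into $\fT$ extends to $\cB$. So $\fT$ is the Fra\"iss\'e limit of the finite ordered binary trees.

Every ordered binary tree has a \emph{depth-first order}, in which $u$ precedes $v$ if either $u<v$, or $u\wedge v<_0u$ and $u\wedge v<_1v$. This is a linear order defined without quantifiers. By \cite[Theorem 4.7]{KPT}, extreme amenability of $\Aut(\fT)$ is therefore equivalent to the Ramsey property of its age.

Regard $2^{<\omega}$ as an ordered binary tree, with $u<_jv$ when $v$ extends or equals $u\cat j$. Let $\cA$ and $\cB$ be finite ordered binary trees, and list $\cB$ in depth-first order as $b_0,\dots,b_{n-1}$. Send $b_k$ to the sequence of length $k$ whose digit in position $i$ is $1$ if $b_i<_1b_k$, and $0$ otherwise. This map preserves $<_0$ and $<_1$, so it embeds $\cB$ into $2^{<\omega}$.

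Within the image of any copy of $\cA$ in $\cB$, the lengths increase in depth-first order, and $u(|v|)=1$ exactly when $v<_1u$. So all these images have the same embedding type, and every set of that type is a copy of $\cA$. By Theorem \ref{milliken}, every finite coloring of the copies of $\cA$ in $2^{<\omega}$ is constant on the copies lying in some copy of $\cB$. By compactness, for a fixed number of colors the same holds in some $2^{<m}$. This is the Ramsey property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y, L.~Vena and A.~Zucker, \emph{Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. 28 (2026).

\bibitem{BDPS} D.~Barto\v{s}ov\'a, M.~D\v{z}amonja, R.~Patel and L.~Scow, \emph{Big Ramsey degrees in ultraproducts of finite structures}, Ann. Pure Appl. Logic 175 (2024).

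\bibitem{CK} C.~C.~Chang and H.~J.~Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

\bibitem{CDW} D.~Chodounsk\'y, N.~Dobrinen and T.~Weinert, \emph{Big Ramsey degrees and the two-branching pseudotree}, arXiv:2503.22626.

\bibitem{CEW} D.~Chodounsk\'y, M.~Eskew and T.~Weinert, \emph{Colors of the pseudotree}, arXiv:2503.18727.

\bibitem{Devlin} D.~Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{Hu} Y.~Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{HZ} J.~Hubi\v{c}ka and A.~Zucker, \emph{A survey on big Ramsey structures}, arXiv:2407.17958.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov and S.~Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{Kwiatkowska} A.~Kwiatkowska, \emph{Universal minimal flows of generalized Wa\.zewski dendrites}, J. Symb. Log. 83 (2018), 1618--1632.

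\bibitem{Milliken} K.~R.~Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A 26 (1979), 215--237.

\bibitem{Pestov} V.~G.~Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.

\bibitem{Todorcevic} S.~Todor\v{c}evi\'c, \emph{Introduction to Ramsey Spaces}, Ann. of Math. Stud. 174, Princeton University Press, 2010.

\bibitem{Zucker} A.~Zucker, \emph{Big Ramsey degrees and topological dynamics}, Groups Geom. Dyn. 13 (2019), 235--276.

\end{thebibliography}
\end{document}
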